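\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defin}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{hyp}{Hypothesis}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{nt}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\KK}{\mathbf K}
\newcommand{\Kb}{\overline K}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Multidimensional symbols as commutators of cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The tame symbol of the field $K=k((t))$ with valuation $\nu$ is
$$
(f,g)_K=(-1)^{\nu(f)\nu(g)}\bigl(f^{\nu(g)}/g^{\nu(f)}\bigr)\big|_{t=0}.
$$
Up to sign, it is the commutator in a central extension of a group of operators on $K$, see \cite{ACK}. For matrix groups more is known. One can use any Steinberg symbol of any field, and one can vary the \emph{level} of the extension, which is an invariant form on the lattice of cocharacters \cite{Mat,BD}.

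Osipov \cite{O} presented the tame symbol of $K=k((t_1))((t_2))$, up to sign, as the commutator of a $3$-cocycle on a group $G_{K/k}$ of $k$-linear operators. Related classes were constructed in \cite{FZ} and, in an analytic setting with values in $\mathbb C^*/\{\pm1\}$, in \cite{KNW}. Osipov and Zhu \cite{OZ} obtained the sign as well, by means of extensions by graded lines. Braunling, Groechenig and Wolfson \cite{BGW1} treated the tame and Contou-Carr\`ere symbols in every dimension, by means of extensions by the $K$-theory spectrum. For a general symbol in $m$ variables, Chern classes with values in Milnor $K$-groups (cf.\ \cite{Su}) give a cocycle whose commutator is $m!$ times the symbol.

In this article we work with ordinary cocycles, as in \cite{O}, and find necessary and sufficient conditions for their existence in every dimension. We prove three theorems.
\begin{enumerate}
\item For every field $K$ with a discrete valuation of rank $n$, the tame symbol modulo $\pm1$ is a commutator on $\GL_r(K)$ at \emph{every} level. A cocycle with values in $k^*$ itself exists if and only if the level satisfies an explicit parity condition.
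\item On the stable group of $k$-linear operators the tame symbol modulo $\pm1$ is the universal commutator. Already on $G_{K/k}$ the quotient by $\pm1$ is unavoidable. Thus, in characteristic different from $2$, the formula of \cite[Theorem 2]{O} can hold for a class on all of $G_{K/k}$ only modulo $\pm1$.
\item An \emph{arbitrary} symbol of a field $F$ is a commutator on $\GL(F)$ if and only if it is alternating. This removes the factor $m!$ and covers the wild Hilbert symbols of multidimensional local fields. Here $F$ is assumed non-exceptional: for example, it has positive characteristic or contains $\sqrt{-1}$. For the remaining fields we obtain only twice the symbol.
\end{enumerate}

In section \ref{comm} we recall commutators of cohomology classes and prove the relation in $H_3(\GL_2)$ which is responsible for the sign.

In section \ref{latt} we use chains of lattices to pass from $\GL_r(K)$ to graded vector spaces over the last residue field.

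In sections \ref{level} and \ref{oper} we prove the first two theorems.

In section \ref{cycl} we approximate the $K$-theory spectrum of a field by simple spectra connected with roots of unity.

In section \ref{miln} we deduce the third theorem and state the remaining case as a hypothesis.

\section{Commutators and cohomology of groups}\label{comm}

Pairwise commuting elements $g_1,\dots,g_m$ of a group $G$ define a homomorphism $\Z^m\to G$. Denote by $[g_1,\dots,g_m]\in H_m(G,\Z)$ the image of the fundamental class.

\begin{defin}
Let $A$ be an abelian group with trivial action of $G$. The commutator $\phi_c(g_1,\dots,g_m)$ of a class $c\in H^m(G,A)$ is the value of $c$ on $[g_1,\dots,g_m]$.
\end{defin}

In terms of a cocycle, this is $\prod_{\pi\in S_m}c(g_{\pi(1)},\dots,g_{\pi(m)})^{\operatorname{sgn}\pi}$. For $m=3$ it is the commutator of a group-like monoidal groupoid used in \cite{O}.

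The bracket is invariant under conjugation, and it is multilinear and alternating on every abelian subgroup. If $z$ is central, then $[z,g_1,\dots,g_m]$ is the image of $[g_1,\dots,g_m]$ under a homomorphism $H_m(G,\Z)\to H_{m+1}(G,\Z)$, the Pontryagin product with $z$. Recall also that every homomorphism $H_m(G,\Z)\to A$ comes from a cohomology class.

\begin{lemma}\label{gl2}
Let $F$ be an infinite field, let $g\in\GL_2(F)$, and regard $a,b\in F^*$ as scalar matrices. If $\det g=-1$ or $a=-1$, then $[a,b,g]=0$ in $H_3(\GL_2(F),\Z)$.
\end{lemma}

\begin{proof}
Since $H_1(\GL_2(F),\Z)=F^*$, we have $[a,b,g]=\Phi(a,b,\det g)$ for a trilinear function $\Phi$, and $\Phi(a,a,b)=0$. Put $x'=\diag(x,1)$ and $x''=\diag(1,x)$. Then
$$
\Phi(a,b,b)=[a'a'',b'b'',b']=[a',b'',b']+[a'',b'',b']=0,
$$
because the transposition conjugates the last term to $[a',b',b'']$. So $\Phi$ is alternating. The matrix $g=\left(\begin{smallmatrix}0&b\\1&0\end{smallmatrix}\right)$ has square $b$, whence $\Phi(a,b,-b)=[a,g^2,g]=0$. Therefore $\Phi(a,b,-1)=0$. By alternation $\Phi$ vanishes whenever one of its arguments is $-1$.
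\end{proof}

\section{Lattices and graded vector spaces}\label{latt}

Let $K=K_n,K_{n-1},\dots,K_0=k$ be fields, $n\ge1$, such that $K_{i-1}$ is the residue field of a discrete valuation of $K_i$. We assume neither completeness nor equal characteristic. Choose local parameters $t_1,\dots,t_n\in K$. Taking exponents and the leading coefficient gives a homomorphism
\begin{equation}\label{lead}
K^*\longrightarrow\Z^n\times k^*,\qquad f\longmapsto(\nu(f),\bar f).
\end{equation}

For a field $F$ and a set $I$, let $\mathcal G(F,I)$ be the groupoid of $I$-graded $F$-spaces of total dimension $r$. It is covariant in $I$. For a simplicial set $Y$, let $Z_r(F,Y)$ be the realization of the simplicial groupoid $[q]\mapsto\mathcal G(F,Y_q)$. This is the rank $r$ part of Segal's construction. We have $Z_r(F,\mathrm{pt})\simeq B\GL_r(F)$ and $Z_1(F,Y)\simeq Y\times BF^*$. Direct sums give a map $(Y\times BF^*)^r\to Z_r(F,Y)$.

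Let $S^1=\Delta^1/\partial\Delta^1\simeq B\Z$. We write $S^1_q=\{0,1,\dots,q\}$, where $0$ is the base point and the simplex $j\ge1$ has nondegenerate edge $(j-1,j)$. Put $\Lambda=\Z$ if $k$ is infinite, and $\Lambda=\Z[1/\operatorname{char}k]$ if $k$ is finite. Then $k^*$ is a $\Lambda$-module.

\begin{prop}\label{red}
Let $Y=(S^1)^n$, let $A$ be a $\Lambda$-module, and let $c\in H^*(Z_r(k,Y),A)$. The inverse image of $c$ under the map
$$
B(K^*)^r\longrightarrow(Y\times Bk^*)^r\longrightarrow Z_r(k,Y)
$$
given by \eqref{lead} extends from the diagonal subgroup to $\GL_r(K)$.
\end{prop}

\begin{proof}
Let $F=K_i$ with $i\ge1$, let $t$ be its parameter, and let $\bar F=K_{i-1}$. It suffices to construct, for every simplicial set $Y$, a homomorphism
\begin{equation}\label{step}
H^*(Z_r(\bar F,Y\times S^1),A)\longrightarrow H^*(Z_r(F,Y),A)
\end{equation}
which on direct sums of lines is induced by $F^*\to\Z\times\bar F^*$.

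For $V\in\mathcal G(F,I)$ consider the simplicial set whose $b$-simplices are the chains of graded lattices
$$
L_0\subseteq\dots\subseteq L_b\subseteq t^{-1}L_0 .
$$
This is the extended Bruhat--Tits building, and it is contractible by Quillen's argument, which we recall. Fix a graded lattice $M$ and put $f_j(L)=L+t^{-j}M$. The inclusions $f_j(L)\subseteq f_{j+1}(L)$ give a simplicial homotopy from $f_j$ to $f_{j+1}$. On a finite subcomplex $f_j$ is the inclusion for $j\ll0$ and is constant for $j\gg0$. Thus, if $\mathcal T(I,b)$ is the groupoid of spaces $V$ with such a chain, the realization of $\mathcal T(I,\bullet)$ is equivalent to $B\mathcal G(F,I)$.

Extend a chain periodically by $L_{j+b+1}=t^{-1}L_j$, and identify its factors with their translates by means of $t$. The factors $L_j/L_{j-1}$, $0\le j\le b$, form an $S^1_b$-graded $\bar F$-space of dimension $r$. A morphism $\theta:[a]\to[b]$ of $\Delta$ defines a new chain $(L_{\theta(j)})$. Each of its factors is filtered by the old chain. The steps of this filtration are indexed by a fibre of $\theta^*:S^1_b\to S^1_a$, with the linear order induced from the cyclic order.

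Let $\mathcal F(I,\theta)$ be the groupoid of $r$-dimensional $\bar F$-spaces graded by $I\times S^1_a$, with filtrations of this type on the components. We have functors
\begin{equation}\label{zig}
\mathcal T(I,b)\longrightarrow\mathcal F(I,\theta)\longleftarrow\mathcal G(\bar F,I\times S^1_b),
\end{equation}
where the second takes split filtrations. It is bijective on isomorphism classes. On automorphism groups it is the inclusion of block diagonal into block triangular matrices. Hence it is an isomorphism on homology with coefficients in $\Lambda$. For infinite $\bar F$ this is \cite[Theorem 1.11]{NS}; for finite $\bar F$ the order of the unipotent radical is invertible in $\Lambda$.

Let $\theta$ run over the twisted arrow category of $\Delta$, in which a morphism $\theta\to\theta'$ is a factorization $\theta=\theta_2\theta'\theta_1$. It acts on $\mathcal F$ by forgetting steps of the filtrations according to $\theta_2$ and passing to partial associated graded spaces according to $\theta_1$. With the canonical identifications of iterated subquotients, \eqref{zig} is natural in $\theta$ and $I$. The projection $\theta\mapsto[b]$ to $\Delta^{\mathrm{op}}$ is a fibration with contractible fibres $\Delta/[b]$, so it does not change homotopy colimits. Put $I=Y_q$ and take homotopy colimits over $\theta$ and $q$. The outer terms of \eqref{zig} become $Z_r(F,Y)$ and $Z_r(\bar F,Y\times S^1)$, and we obtain \eqref{step}.

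Diagram \eqref{zig} commutes with direct sums, so it remains to consider $r=1$. Then the second arrow is an equivalence, and the building is a line. An element $f\in F^*$ translates this line by its valuation and acts on the only nonzero factor by its leading coefficient. With the appropriate orientation of $S^1$, this is the required map.
\end{proof}

\section{Tame symbol as commutator of a given level}\label{level}

For $f_0,\dots,f_n\in K^*$ put
$$
\langle f_0,\dots,f_n\rangle=\prod_{j=0}^n\bar f_j^{\;(-1)^j\det(\nu(f_0),\dots,\widehat{\nu(f_j)},\dots,\nu(f_n))}\in k^* .
$$
This is the $n$-dimensional tame symbol without its sign. For $n=2$ it is the right hand side in \cite[Theorem 2]{O}.

Let $e_1,\dots,e_r$ be the basis of $\Z^r$. For $\lambda=(\lambda^1,\dots,\lambda^r)\in\Z^r$ put $f^\lambda=\diag(f^{\lambda^1},\dots,f^{\lambda^r})$.

\begin{defin}
A level is a symmetric $(n+1)$-linear form $\kappa:(\Z^r)^{n+1}\to\Z$ invariant under $S_r$. A class $c\in H^{n+1}(\GL_r(K),k^*)$ has level $\kappa$ if
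\begin{equation}\label{lev}
\phi_c(f_0^{\lambda_0},\dots,f_n^{\lambda_n})=\pm\langle f_0,\dots,f_n\rangle^{\kappa(\lambda_0,\dots,\lambda_n)}
\end{equation}
for all $f_j$ and $\lambda_j$, with the sign $+$ whenever some $\nu(f_j)$ is zero. For coefficients $k^*/\{\pm1\}$ we read \eqref{lev} modulo $\pm1$.
\end{defin}

A sign depending on the valuations is already present in the determinant extension for $n=1$. If $k$ is infinite, \eqref{lev} forces a multilinear form $\kappa$ to be symmetric and invariant. So no generality is lost in the definition.

\begin{Th}\label{th1}
Let $n,r\ge1$, and let $\kappa$ be a level.
\begin{enumerate}
\item There is a class of level $\kappa$ in $H^{n+1}(\GL_r(K),k^*/\{\pm1\})$.
\item If $n=1$, or $r=1$, or $\operatorname{char}k=2$, there is a class of level $\kappa$ in $H^{n+1}(\GL_r(K),k^*)$. In all other cases such a class exists if and only if
\begin{equation}\label{par}
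\kappa(e_1,\;e_1+e_2,\;e_1+e_2,\;\mu_3,\dots,\mu_n)\equiv0\pmod2
\end{equation}
for all $\mu_3,\dots,\mu_n\in\Z^r$ whose first two coordinates are equal.
\end{enumerate}
\end{Th}

\begin{proof}
For $r\ge2$ put $z=e_1+e_2$.

\emph{Necessity.} By lemma \ref{gl2} we have $[(-1)^{e_1},t_1^z,t_2^z]=0$ in the homology of $\GL_2(K)$. The elements $t_i^{\mu_i}$ are central in $\GL_2(K)\times(K^*)^{r-2}$. Hence
$$
[(-1)^{e_1},t_1^z,t_2^z,t_3^{\mu_3},\dots,t_n^{\mu_n}]=0 .
$$
Since $\nu(-1)=0$ and $\langle-1,t_1,\dots,t_n\rangle=-1$, formula \eqref{lev} implies \eqref{par} when $\operatorname{char}k\ne2$.

\emph{Existence.} Let $Y=(S^1)^n$ and $Z=Z_r(k,Y)$. On $Y^r\times B(k^*)^r$ we have the tautological $1$-cocycles $a_1,\dots,a_n$ with values in $\Z^r$, and $u$ with values in $\Z^r\otimes k^*$. Any multilinear form $\kappa$ defines a cup product $\kappa(u,a_1,\dots,a_n)$ with values in $k^*$. If $\kappa$ is symmetric, the commutator of its inverse image on $(K^*)^r$ is the right hand side of \eqref{lev} with the sign $+$.

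Call an $S_r$-invariant form $\kappa$, not necessarily symmetric, \emph{good} if the class $\kappa(u,a_1,\dots,a_n)$ extends to $Z$ after multiplication by a class coming from $H^{n+1}(Y^r,\{\pm1\})$. Good forms constitute a group. The commutator of such a correction is a sign, and it is trivial when some $\nu(f_j)=0$. So by proposition \ref{red} a good level is the level of a class with values in $k^*$.

We replace $\mathcal G(k,Y_q)$ by an equivalent groupoid. Its objects are the tuples $y=(y_1,\dots,y_r)\in Y_q^r$. A morphism $y\to y'$ is a matrix $g\in\GL_r(k)$ with $g_{ij}=0$ for $y'_i\ne y_j$. It consists of square blocks $g_\xi$, $\xi\in Y_q$, whose rows and columns we take in increasing order. The cohomology of $Z$ is computed by the double complex $C^{q,s}$ of $s$-cochains on these groupoids.

\emph{Step 1.} Let $\kappa$ be any invariant form. The $n$-cocycles $\beta_j=\kappa(e_j,a_1,\dots,a_n)$ on $Y^r$ are permuted by $S_r$. Therefore $\beta_j(y)$ depends only on $\xi=y_j$ and on the isomorphism class of $y$. Denote it by $\beta_\xi(y)$, and define $c\in C^{n,1}$ by
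$$
c(g:y\to y')=\prod_{\xi}\det(g_\xi)^{\beta_\xi(y)} .
$$
This is multiplicative in $g$, and it restricts to the class $\kappa(u,a_1,\dots,a_n)$ or its inverse.

Let $g:y\to y'$ be a morphism in degree $n+1$, and let $d_i$ be a face map. The determinant of a block of $d_ig$ is, up to sign, the product of the determinants of the blocks of $g$ contained in it. So, apart from signs, $\det g_{y_j}$ occurs in $\prod_ic(d_ig)^{(-1)^i}$ with exponent $\sum_i(-1)^i\beta_j(d_iy)=0$. Thus $c$ is a cocycle modulo $\pm1$. This proves item 1, and item 2 in characteristic $2$.

The signs come only from blocks of $d_ig$ of size at least $2$. There are none if $r=1$. Now let $r\ge2$, and put
$$
h_\kappa(\mu_1,\dots,\mu_n)=\kappa(e_1,\mu_1,\dots,\mu_n)\bmod2,\qquad\mu_i\in\{z,e_3,\dots,e_r\}.
$$
If $y_1=y_2$, the values of the $a_i$ on the edges of $y$ lie in the span of $z,e_3,\dots,e_r$. By invariance, $h_\kappa=0$ therefore implies that every block of size at least $2$ has even exponent. Hence $\kappa$ is good if $h_\kappa=0$.

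\emph{Step 2.} For $T\subseteq\{1,\dots,n\}$ let $\lambda_T$ be the coordinatewise product of the vectors $\lambda_i$, $i\in T$. Let $\Sigma(\lambda)$ denote the sum of the coordinates of $\lambda$. Consider a decomposition $\pi=(T_0;T_1,\dots,T_s)$ of $\{1,\dots,n\}$ into disjoint sets, where $|T_0|\le1$ and the other sets are nonempty and unordered. We claim that the form
$$
\kappa_\pi(\lambda_0,\dots,\lambda_n)=\Sigma(\lambda_0\lambda_{T_0})\,\Sigma(\lambda_{T_1})\cdots\Sigma(\lambda_{T_s})
$$
is good. By graded commutativity of the cup product we may treat the factors separately.

The integral cocycle $\Sigma(a_T)$ on $Y^r$ is $S_r$-invariant, so it is a cocycle in $C^{|T|,0}$. The cocycle $\Sigma(u)$ extends as $\det\in C^{0,1}$. For $\Sigma(ua_i)$ we project to the $i$-th circle and assume $Y=S^1$. Define $c\in C^{1,1}$ by $c(g)=\det g_1$, and $\varepsilon\in C^{2,0}$ by
$$
\varepsilon(y)=(-1)^{\#\{j<j'\,:\;y_j=2,\;y_{j'}=1\}} .
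$$
The exponent is the cocycle $\sum_{j<j'}a^{j'}\cup a^j$, where the $a^j$ are the coordinates of $a_i$. For $g:y\to y'$ in degree $2$, sorting rows and columns gives
$$
c(d_1g)=\varepsilon(y)\varepsilon(y')\,c(d_0g)\,c(d_2g).
$$
So $(c,\varepsilon)$ is a cocycle of the total complex, and the claim follows.

\emph{Step 3.} Let $\kappa$ be a level, and assume $n=1$ or \eqref{par}. By symmetry, $h_\kappa$ vanishes on all tuples containing $z$ at least twice. It is invariant under permutations of $e_3,\dots,e_r$. The orbits of the remaining tuples correspond to the decompositions $\pi$ with $s\le r-2$: the set $T_0$ is the position of $z$, and the other sets are the positions of the distinct vectors $e_j$.

Since $\Sigma(z)=2$, the function $h_{\kappa_\pi}$ equals $1$ exactly when $\mu_i=z$ on $T_0$ and, on each of $T_1,\dots,T_s$, the $\mu_i$ are all equal to one $e_j$. So it is the characteristic function of the decompositions obtained from $\pi$ by merging some of $T_1,\dots,T_s$. These functions form a unitriangular system. Hence there are integers $b_\pi$ such that $\kappa'=\kappa-\sum b_\pi\kappa_\pi$ has $h_{\kappa'}=0$. By steps 1 and 2, $\kappa$ is good.
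\end{proof}

\begin{nt}
Operators on $K^r$ lead to the standard level $\Sigma(\lambda_0\cdots\lambda_n)$. For $n,r\ge2$ and $\operatorname{char}k\ne2$, exactly its even multiples satisfy \eqref{par}. Other representations of $\GL_r$ lead to the levels $\sum_\chi\chi^{\otimes(n+1)}$, summed over the weights, but these do not generate all levels. For example, for $n=3$ they all satisfy $\kappa(e_1,e_1,e_2,e_2)\equiv\kappa(e_1,e_1,e_1,e_2)\pmod 2$.
\end{nt}

\section{The group of $k$-linear operators}\label{oper}

Denote by $\KK(R)$ the connective $K$-theory spectrum of a ring $R$. For a spectrum $X$ put $H_m(X;A)=\pi_m(X\wedge HA)$ and $H_m(X)=H_m(X;\Z)$. For $m>0$ there is a natural map $H_m(\GL(R),\Z)\to H_m(\KK(R))$.

Let $F$ be a field. Direct sums and tensor products correspond to sums and products in $\KK(F)$. Therefore, for diagonal matrices $g_i=\diag(f_{i1},\dots,f_{ir})$, this map gives
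\begin{equation}\label{torus}
[g_1,\dots,g_m]\longmapsto\sum_j\iota\{f_{1j},\dots,f_{mj}\},
\end{equation}
where $\iota$ is the composition of $K_m^M(F)\to K_m(F)$ with the Hurewicz map. For $m\ge2$ put
$$
\Kb_m(F)=K_m^M(F)/\{-1\}K^M_{m-1}(F).
$$
Since $\{f,f\}=\{-1,f\}$ and the bracket is alternating, $\iota$ factors through $\Kb_m(F)$.

Now let $K=k((t_1))\dots((t_n))$ with $n\ge2$. Let $E$ be the algebra of endomorphisms of $K$ as an $n$-Tate space over $k$. This is Beilinson's algebra, denoted $E_{K/k}(K,K)$ in \cite{O}. Thus $G_{K/k}=E^*$, and $\GL(E)$ is the union of the analogous groups of the spaces $K^r$.

\begin{Th}\label{th2}
\begin{enumerate}
\item There is an isomorphism $H_{n+1}(\GL(E),\Z)\simeq k^*/\{\pm1\}$ which takes $[f_0,\dots,f_n]$ to $\langle f_0,\dots,f_n\rangle$ for $f_j\in K^*$. Moreover, $H^{n+1}(\GL(E),A)=\Hom(k^*/\{\pm1\},A)$.
\item Let $\chi:k^*\to A$ be a homomorphism. The function $\chi\langle f_0,\dots,f_n\rangle$ is the commutator on $K^*$ of a class in $H^{n+1}(G_{K/k},A)$ if and only if $\chi(-1)=1$.
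\end{enumerate}
\end{Th}

\begin{proof}
Item 1 follows quickly from known results. Finitely generated projective $E$-modules are equivalent to countable $n$-Tate spaces \cite{BGW2}, and the $K$-theory spectrum of the latter is $\Sigma^n\KK(k)$, see \cite{Sa}. Up to inversion, the resulting map $K_{n+1}(K)\to K_{n+1}(E)=k^*$ is the iterated boundary map, which is the tame symbol on symbols \cite{BGW1}.

So $B\GL(E)^+$ and $\KK(E)$ are $(n-1)$-connected, with $\pi_n=\Z$ and $\pi_{n+1}=k^*$. The Hopf map $\eta$ takes the generator of $\pi_n$ to $-1$. By Whitehead's exact sequence, both the space and the spectrum have $H_n=\Z$ and $H_{n+1}=\pi_{n+1}/\eta\pi_n=k^*/\{\pm1\}$. Now apply \eqref{torus} and the universal coefficient theorem.

For item 2 it remains to show that $[-1,t_1,\dots,t_n]=0$ in the homology of $G_{K/k}$. The field $K$ has dimension $2$ over $F=k((t_1))\dots((t_{n-1}))((t_n^2))$, so $K^*\subset\GL_2(F)\subset G_{K/k}$. By lemma \ref{gl2} we have $[-1,t_1,t_n]=0$ in the homology of $\GL_2(F)$. Take the Pontryagin product with the central elements $t_2,\dots,t_{n-1}$.
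\end{proof}

Thus a symbol which does not factor through the tame symbol is never a commutator on $\GL(E)$. We turn to the group $\GL(F)$, where $F$ is an arbitrary field.

\section{Cyclotomic extensions and $K$-theory}\label{cycl}

Fix distinct primes $p$ and $l$, and put $D=\Q_p/\Z_p$. We use three standard results.
\begin{itemize}
\item[(A)] There is a multiplicative tower $\dots\to\KK^1(F)\to\KK^0(F)=\KK(F)$ with
$$
\pi_j(\KK^w/\KK^{w+1})=H^{2w-j}(F,\Z(w)).
$$
We have $\pi_j\KK^w=0$ for $j<w$ and $\pi_w\KK^w=K_w^M(F)$. The tower is natural in $F$ and is compatible with filtered unions of fields and with the transfers $\tr$ of finite \'etale algebras. It is the slice tower of the motivic spectrum $\mathrm{KGL}$, see \cite{FS,Le}.
\item[(B)] After inverting $l$, there is a multiplicative Adams operation $\psi=\psi^l$ on this tower. It commutes with these transfers and acts on $\KK^w/\KK^{w+1}$ by $l^w$. It is induced by the $l$-th power map of $\mathbb G_m$ through the Snaith presentation of $\mathrm{KGL}$, see \cite[\S3]{BH}.
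\item[(C)] Let $p\ne\operatorname{char}F$. The motivic group $H^i(F,D(w))$ vanishes for $i>w$ and equals Galois cohomology for $i\le w$. In particular, $H^i(F,D(i))=K^M_i(F)\otimes D$. This is the norm residue theorem \cite{V}.
\end{itemize}

In the rest of this section $p\ne\operatorname{char}F$, all $K$-groups are localized at $p$, and $\mu$ denotes the roots of unity of $p$-power order. We write $\hat\KK$ for the $p$-completion. Completion does not change homotopy or homology with coefficients in $\Z/p^\nu$ or $D$.

Let $k_\infty$ be the field generated by $\mu$ over the prime field. We assume that $F\cap k_\infty$ contains a field $k_0$, finite over the prime field, with $\Gamma=\Gal(k_\infty/k_0)\simeq\Z_p$. A finite $\Gamma$-set $S$ corresponds to an \'etale $k_0$-algebra $k_S$. Put $F_S=F\otimes_{k_0}k_S$.

The following spectra model the $K$-theory of finite fields. They are well known, cf.\ \cite{DFM}.

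\begin{prop}\label{J}
There are connective ring spectra $J(S)$, with restrictions, transfers and an operation $\psi$, and ring maps $J(S)\to\hat\KK(k_S)$ which respect these up to homotopy. Disjoint unions go to products. For transitive $S$ we have $\pi_0J(S)=\Z_p$, $\pi_1J(S)=\mu(k_S)$, $\pi_2J(S)=0$, and
$$
\pi_{2w}(J(S);D)=H^0(k_S,D(w)),\qquad\pi_{2w+1}(J(S);D)=0\qquad(w\ge0).
$$
The first identification is induced by the map to $K_{2w}(\bar k_0;D)=D(w)$.
\end{prop}

\begin{proof}
In positive characteristic take $J(S)=\hat\KK(k_S)$ and use Quillen's computation.

In characteristic zero, the inclusion $\mu\subset k_\infty^*$ and Snaith's theorem give a $\Gamma$-equivariant ring map $\mathrm{KU}_p\to L_{K(1)}\KK(k_\infty)$ which preserves Bott elements \cite[\S3]{BCM}. It commutes with $\psi$, since on both sides $\psi$ comes from the $l$-th power map. Let $\gamma$ be a generator of $\Gamma$. Define $J(S)$ as the connective cover of the homotopy fixed points of $\gamma$ on $\prod_S\mathrm{KU}_p$. No nontrivial element of $\Gamma$ acts trivially on $\Z_p(w)$ for $w>0$, so the homotopy groups are as stated.

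Galois descent \cite{Tho} gives maps $J(S)\to\tau_{\ge0}L_{K(1)}\KK(k_S)$ with all the compatibilities. The factors of $k_S$ have $p$-cohomological dimension $2$. Hence, by (A) and (C), the map $\hat\KK(k_S)\to\tau_{\ge0}L_{K(1)}\KK(k_S)$ is bijective on $\pi_j$ for $j>0$ and injective on $\pi_0$. Therefore a map from a connective spectrum to its target lifts if it lifts on $\pi_0$, and the lift is unique up to homotopy. Our maps lift because $\pi_0J(S)$ is spanned by idempotents. Uniqueness gives the compatibilities.
\end{proof}

For transitive $S$ let $\bar\mu_S$ be the image of $\mu(k_S)$ in $k_S^*/\{\pm1\}$. For $p=2$ the unit of $J(S)$ takes $\eta$ to $-1\ne1$. So for every $p$ the cofibre of the map from the $p$-complete sphere to $J(S)$ has $\pi_0=0$, $\pi_1=\bar\mu_S$ and $\pi_2=0$. By the Hurewicz theorem it has $H_1=\bar\mu_S$ and $H_2=0$. Thus for $A=\Z/p^\nu$ or $D$,
\begin{equation}\label{HJ}
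H_0(J(S);A)=A,\quad H_1(J(S);A)=\bar\mu_S\otimes A,\quad H_2(J(S);D)=\bar\mu_S ,
\end{equation}
and $\pi_2(J(S);D)\to H_2(J(S);D)$ is the projection $\mu(k_S)\to\bar\mu_S$.

The use of cyclotomic transfers below follows Kahn \cite{Ka1,Ka2}, who described in this way the $K$-groups with finite coefficients. We need a description of the spectrum, since we have to compute its homology.

\begin{lemma}\label{perm}
Let $F$ be finitely generated and $k_0=F\cap k_\infty$. Put $L_i=K_i^M(F(\mu))/\mathrm{torsion}$. Then
\begin{enumerate}
\item $H^i(F_S,D(i+w))=\Hom_\Gamma(\Z[S],L_i\otimes D(w))$ for $w\ge0$;
\item $K_i^M(F_S)/\mathrm{torsion}=\Hom_\Gamma(\Z[S],L_i)$;
\item $L_i$ is the direct limit of a sequence of $\Gamma$-modules of the form $\Z[S]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma'\subseteq\Gamma$ be open. For a discrete torsion-free module $L$ and $w>0$ we have Tate's lemma: $H^1(\Gamma',L\otimes D(w))=0$. Indeed, we may take $L$ of finite rank. If $\gamma'$ generates $\Gamma'$, then $\gamma'-1$ is invertible on $L\otimes\Q_p(w)$, hence surjective on $L\otimes D(w)$. By (C), $H^i(F(\mu),D(i+w))=L_i\otimes D(w)$. Item 1 now follows from the Hochschild--Serre spectral sequence, since $\Gamma'$ has cohomological dimension $1$.

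For $S=\Gamma/\Gamma'$ we obtain $K_i^M(F_S)\otimes D=(L_i\otimes D)^{\Gamma'}$. By transfer, also $K_i^M(F_S)\otimes\Q=(L_i\otimes\Q)^{\Gamma'}$. The cohomology sequence of
$$
0\to L_i\to L_i\otimes\Q\to L_i\otimes D\to0
$$
now gives item 2 and $H^1(\Gamma',L_i)=0$.

A finitely generated $\Z[\Gamma]$-submodule $M\subset L_i$ is a lattice over a finite cyclic group. It has a flasque resolution $0\to M\to\Z[S]\to M'\to0$. By the Endo--Miyata theorem $M'$ is a direct summand of a permutation lattice; for both facts see \cite[\S1]{CS}. So $\operatorname{Ext}^1_\Gamma(M',L_i)=0$, and the inclusion of $M$ extends to $\Z[S]$. Enumerate the countable group $L_i$, and apply this successively to the submodule generated by the previous image and the next element. This proves item 3.
\end{proof}

For $A=\Z/p^\nu$ or $D$, let $N^d\subset H_*(\KK(F);A)$ be the subgroup generated by the elements $\tr_{F'/F}(x\cdot c)$. Here $F'$ is a finite \'etale $F$-algebra, $x\in K^M_*(F')$, and $c$ comes from $H_j(J(S);A)$ with $j\ge d$ through a $k_0$-homomorphism $k_S\to F'$. This subgroup is stable under $\psi$.

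\begin{prop}\label{key}
Let $m\ge2$.
\begin{enumerate}
\item The map $\Kb_m(F)/p^\nu\to H_m(\KK(F);\Z/p^\nu)/N^2$ is bijective.
\item The Hurewicz map $\pi_{m+1}(\KK^m(F);D)\to H_{m+1}(\KK(F);D)/N^3$ is surjective. Its kernel is annihilated by the Bockstein map
$$
\partial:\pi_{m+1}(\KK^m(F);D)\to K_m^M(F)\to\Kb_m(F).
$$
\end{enumerate}
\end{prop}

\begin{proof}
All these groups commute with filtered unions of fields, so let $F$ be finitely generated. We may replace $k_0$ by $F\cap k_\infty$, which does not change $N^d$. By the projection formula, it is then enough to take $F'=F_S$ in the definition of $N^d$.

\emph{Step 1. Notation.} Consider an element $\varphi$ of
$$
\Hom_\Gamma(\Z[S],\Z[T])\subset\pi_0J(S\times T)\quad\text{or}\quad\Hom_\Gamma(\Z[S],\Z[T]\otimes\mu)=\pi_1J(S\times T).
$$
It defines a map $c\mapsto\tr_{S\times T/T}(\varphi c)$ from $J(S)$, respectively $\Sigma J(S)$, to $J(T)$. An element $\sigma\in K_i^M(F_T)$ defines a map $c\mapsto\tr_{F_T/F}(\sigma c)$ from $\Sigma^iJ(T)$ to $\hat\KK(F)$. By the projection formula, their composition is the map defined by
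$$
\sigma\circ\varphi:=\tr_{S\times T/S}(\sigma\varphi)\in K_*^M(F_S).
$$

By lemma \ref{perm}, write $L_i=\varinjlim_\alpha\Z[S_{i\alpha}]$ with transition maps $\varphi_{i\alpha}$, and lift the maps $\Z[S_{i\alpha}]\to L_i$ to elements $\sigma_{i\alpha}\in K^M_i(F_{S_{i\alpha}})$. We have the following property.

\smallskip
$(*)$ \emph{Every element of $K_i^M(F_S)$ is the sum of some $\sigma_{i\alpha}\circ\varphi$ and a torsion element. Every torsion element has the form $\sigma_{i-1,\alpha}\circ\varepsilon$ for all large $\alpha$. Here $\varphi$ has degree $0$ and $\varepsilon$ has degree $1$.}

\smallskip\noindent
The first assertion follows from item 2 of the lemma. A torsion element is the Bockstein of a class in $H^{i-1}(F_S,D(i))$. By item 1 of the lemma this class is $\tr(\sigma_{i-1,\alpha}\cup\varepsilon)$ for large $\alpha$, and its Bockstein is $\pm\sigma_{i-1,\alpha}\circ\varepsilon$.

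\emph{Step 2. The approximation.} By $(*)$ we can arrange that for $i\le m+2$ and all $\alpha$,
\begin{equation}\label{trans}
\sigma_{i\alpha}=\sigma_{i,\alpha+1}\circ\varphi_{i\alpha}+\sigma_{i-1,\alpha+1}\circ\varepsilon_{i\alpha}.
\end{equation}
For this we proceed downwards from $i=m+2$, each time replacing the sequence for $i-1$ by a subsequence. For $i=0$ there is no last term. Put
$$
X_\alpha=\bigvee_{i=0}^{m+2}\Sigma^iJ(S_{i\alpha}).
$$
The $\varphi_{i\alpha}$ and $\varepsilon_{i\alpha}$ define maps $X_\alpha\to X_{\alpha+1}$. By \eqref{trans}, the $\sigma_{i\alpha}$ give a map from the telescope $X$ to $\hat\KK(F)$.

We claim that this map is bijective on $\pi_j(\,\cdot\,;D)$ for $j\le m+2$. The $\varepsilon_{i\alpha}$ act by zero on these groups for reasons of parity, so
$$
\pi_j(X;D)=\bigoplus_{i+2w=j}(L_i\otimes D(w))^\Gamma,\qquad i,w\ge0 .
$$
By (C), we have $K_{2w}(F_S;D)=\pi_{2w}(\KK^w(F_S);D)$. Hence for $c\in\pi_{2w}(J(S_{i\alpha});D)$ the element $\tr(\sigma_{i\alpha}c)$ lifts to $\KK^{i+w}$. Its image in $H^i(F,D(i+w))$ is $\tr(\sigma_{i\alpha}\cup c)$. In the limit over $\alpha$ this is the isomorphism of lemma \ref{perm}, item 1.

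This argument applies to all $i$ and $w$. So all maps $\pi_*(\KK^v;D)\to\pi_*(\KK^v/\KK^{v+1};D)$ are surjective. Therefore the groups $\pi_j(\KK^v;D)$ form a finite filtration of $K_j(F;D)$, and the summands above map isomorphically onto its factors. The claim follows.

By the Hurewicz theorem, the cofibre of $X\to\hat\KK(F)$ has no homology with coefficients in $D$ in degrees $\le m+2$. It then has none with coefficients in $\Z/p^\nu$ in degrees $\le m+1$. Thus $X$ computes both homology groups in the proposition. By $(*)$, the subgroup $N^d$ is the limit of the sums of the groups $H_j(J(S_{i\alpha});A)$ with $j\ge d$.

\emph{Step 3. Item 1.} We have obtained
$$
H_m(\KK(F);\Z/p^\nu)/N^2=\varinjlim_\alpha\bigl(H_0(J(S_{m\alpha});\Z/p^\nu)\oplus H_1(J(S_{m-1,\alpha});\Z/p^\nu)\bigr).
$$
By \eqref{HJ}, the formula $(\varphi,\varepsilon)\mapsto\sigma_{m\alpha}\circ\varphi+\sigma_{m-1,\alpha}\circ\varepsilon$ defines a map from the $\alpha$-th term to $\Kb_m(F)/p^\nu$. These maps are compatible by \eqref{trans}, since a symbol of two roots of unity is divisible by $\{-1\}$. The map from the limit is surjective by $(*)$. Its composition with the map of item 1 is the identity of the limit. So both maps are bijective.

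\emph{Step 4. Item 2.} By step 2,
$$
\pi_{m+1}(\KK^m(F);D)=\varinjlim_\alpha\bigl(\pi_0(J(S_{m+1,\alpha});D)\oplus\pi_2(J(S_{m-1,\alpha});D)\bigr).
$$
Since $H_1(J(S);D)=0$, the group $H_{m+1}(\KK(F);D)/N^3$ is the same limit with homology in place of homotopy. By \eqref{HJ} the Hurewicz map is surjective. Its kernel is zero for odd $p$. For $p=2$ it is generated by the elements $-1\in\mu(k_S)$, where $S$ is an orbit in some $S_{m-1,\alpha}$. Their Bocksteins have the form $\tr(\sigma\cdot\{-1\})=\tr(\sigma)\cdot\{-1\}$ and vanish in $\Kb_m(F)$.
\end{proof}

\section{Milnor symbol as commutator}\label{miln}

A field $F$ is called \emph{exceptional} if it has characteristic zero and the subgroup $\Gal(F(\mu_{2^\infty})/F)\subset\Z_2^*$ contains $-1$. Fields containing $\sqrt{-1}$ or $\sqrt{-2}$ are non-exceptional.

\begin{defin}
A symbol $\sigma:K_m^M(F)\to A$ is a commutator if there is a class $c\in H^m(\GL(F),A)$ such that
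$$
\phi_c(g_1,\dots,g_m)=\sum_j\sigma\{f_{1j},\dots,f_{mj}\}
$$
for all diagonal matrices $g_i=\diag(f_{i1},f_{i2},\dots)$.
\end{defin}

\begin{Th}\label{th3}
Let $m\ge2$, and let $\sigma:K_m^M(F)\to A$ be a homomorphism to an arbitrary abelian group.
\begin{enumerate}
\item If $F$ is non-exceptional, then $\sigma$ is a commutator if and only if it is alternating, that is, it factors through $\Kb_m(F)$.
\item For any $F$, if $\sigma$ is alternating, then $2\sigma$ is a commutator.
\end{enumerate}
\end{Th}

\begin{proof}
Commutators are alternating, so the condition is necessary. Item 2 follows from item 1: for exceptional $F$, compose $\sigma$ with the norm from $F(\sqrt{-1})$ and restrict the resulting class to $\GL(F)$.

Let $F$ be non-exceptional. Put $M=\Kb_m(F)$ and $H=H_m(\KK(F))$. By \eqref{torus} it suffices to show that $\iota:M\to H$ has a left inverse.

\emph{Step 1. Localization.} Invert a prime $l$, and put
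$$
s=\prod_{w=0}^{m-1}(\psi-l^w),\qquad q=\prod_{w=0}^{m-1}(l^m-l^w).
$$
By (B), $s$ annihilates $H_*(\KK/\KK^m)$. By (A), $H_m(\KK^m)=K_m^M(F)$, and $\psi$ acts on this group by $l^m$. So $q$ annihilates $\ker\iota$. Moreover, $s$ maps $H$ into $\iota(M)$ and acts on $\iota(M)$ by $q$. Thus $s/q$ is a left inverse of $\iota$ over $\Z[1/lq]$. Over $\Q$ it is the projection of $K_m(F)\otimes\Q$ onto its part of weight $m$, which does not depend on $l$.

It now suffices to find, for every prime $p$, a left inverse over $\Z_{(p)}$ with the same rationalization. Indeed, the left inverse over $\Z[1/lq]$ and those at the finitely many primes dividing $lq$ then glue to a map $H\to M$. From now on we localize at $p$ and take $l\ne p$.

\emph{Step 2.} We claim that the maps
\begin{equation}\label{two}
M/p^\nu\to H/p^\nu\qquad\text{and}\qquad M_{\mathrm{tors}}\to H_{\mathrm{tors}}
\end{equation}
have left inverses $\rho_\nu$ and $\rho$ which commute with $\psi$.

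Let $p=\operatorname{char}F$. Then $K_m^M(F)$ has no $p$-torsion, and $K_m(F;\Z/p^\nu)=K^M_m(F)/p^\nu$, see \cite{GL}. So $M=K_m^M(F)$ and $M_{\mathrm{tors}}=0$. The spectrum $\hat\KK(F)$ is an algebra over $\hat\KK(\mathbb F_p)=H\Z_p$, on which $\psi$ is the identity. Multiplication therefore gives an equivariant left inverse of the Hurewicz map with coefficients in $\Z/p^\nu$, and hence $\rho_\nu$.

Let $p\ne\operatorname{char}F$. For odd $p$ we may adjoin the $p$-th roots of unity: the degree is prime to $p$, and left inverses descend by restriction and norm. A field $k_0$ as in section \ref{cycl} then exists. For $p=2$ it exists because $F$ is non-exceptional, since an infinite closed subgroup of $\Z_2^*$ not containing $-1$ is isomorphic to $\Z_2$.

Item 1 of proposition \ref{key} gives $\rho_\nu$. By item 2 there is a unique map
$$
\tilde\rho:H_{m+1}(\KK(F);D)\to M
$$
which vanishes on $N^3$ and induces $\partial$ on $\pi_{m+1}(\KK^m;D)$. It commutes with $\psi$, because $\partial$ does and $N^3$ is stable.

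The kernel of the Bockstein surjection $H_{m+1}(\KK(F);D)\to H_{\mathrm{tors}}$ is the image of $K_{m+1}(F)\otimes\Q$. The latter group is the sum of the eigenspaces of $\psi$ with eigenvalues $l^w$. For $w\ne m$ the image of the eigenspace in $M$ is divisible and is annihilated by $l^w-l^m$, so it is zero. The eigenspace with $w=m$ comes from $\pi_{m+1}(\KK^m)\otimes\Q$, on which $\partial$ vanishes. Hence $\tilde\rho$ induces a map $\rho:H_{\mathrm{tors}}\to M_{\mathrm{tors}}$ with $\rho\iota\partial=\partial$. Since $\partial$ maps onto $M_{\mathrm{tors}}$, the claim is proved.

\emph{Step 3. The splitting.} The kernel of $\iota$ is torsion, so it is zero by \eqref{two}. Regard $M$ as a subgroup of $H$. Let $p^\nu$ be the exact power of $p$ dividing $q$. For $x\in H$ we have $sx\in M$, and
$$
sx=\rho_\nu(sx)=q\rho_\nu(x)=0\quad\text{in }M/p^\nu .
$$
So $s(H)\subseteq qM=s(M)$. With $C=\ker s$, this gives $H=M+C$. The intersection $M\cap C$ is the subgroup $M[q]$ of elements annihilated by $q$.

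For $x\in C_{\mathrm{tors}}$ we have $q\rho(x)=\rho(sx)=0$. Thus $\rho$ retracts $C_{\mathrm{tors}}$ onto $M[q]$, and so $M[q]$ is pure in $C$. A pure subgroup of bounded exponent is a direct summand \cite[Theorem 7]{Kap}. If $C=M[q]\oplus C'$, then $H=M\oplus C'$. Since $C'\subset\ker s$, the projection onto $M$ has the required rationalization.
\end{proof}

\begin{cor}
Let $K$ be an $n$-dimensional local field with finite last residue field, $n\ge1$, possibly of mixed characteristic. Suppose that $K$ contains a primitive $d$-th root of unity. Then the Hilbert symbol $K^M_{n+1}(K)\to\mu_d$ of \cite{Kato} is a commutator modulo $\pm1$. If $-1$ is a $d$-th power in $K$, the symbol itself is a commutator.
\end{cor}

\begin{proof}
In both cases the symbol in question is alternating. To its component of odd order we apply item 2 of theorem \ref{th3}. If its $2$-primary component is nontrivial, then $\sqrt{-1}\in K$ and we apply item 1.
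\end{proof}

\begin{hyp}
Item 1 of theorem \ref{th3} holds for exceptional fields as well.
\end{hyp}

We have not proved this. The assumption on $F$ was used only at the prime $2$, where lemma \ref{perm} requires $\Gamma$ to be torsion-free. For the tame symbol modulo $\pm1$, theorems \ref{th1} and \ref{th2} need no such assumption.

\end{document}
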